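\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Cellp}{\mathrm{Cell}_{\mathrm{pr}}}
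\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Rfin}{\mathrm{R}_{\mathrm{fin}}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}

\begin{document}

\title{The spectrum of the whole equivariant bootstrap category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the Balmer spectrum of the equivariant bootstrap
  category of any finite group~$G$, non-compact objects included. It is
  the Zariski spectrum of $\Rep(G)\otimes(\bbQ\times\Zhat)$. The result
  extends to many infinite discrete groups, and it fails for every
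  compact Lie group of positive dimension.
\end{abstract}

\subjclass[2020]{19K35, 19L47, 18G80}
\keywords{Equivariant Kasparov theory, thick tensor ideals, spectrum}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Kasparov's category $\KK^G$ of separable C*-algebras with an action of
a second countable locally compact group~$G$ is tensor triangulated
\cite{Kas88,MN06}. Separability makes it essentially small, so it has a
spectrum $\Spc\KK^G$ in the sense of Balmer~\cite{Bal05}. Dell'Ambrogio
\cite{Del10} proved that $G$ satisfies the Baum--Connes conjecture with
coefficients if this space is covered by the spectra attached to the
compact subgroups. The category in this criterion has countable
coproducts, and most of its objects are neither compact nor dualizable.

The spectra computed so far in Kasparov theory are those of categories
of \emph{compact} objects. For a finite group~$G$, let $\Cell(G)$ be the
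localizing subcategory of $\KK^G$ generated by the algebras
$\Cont(G/H)$. It coincides with the equivariant bootstrap category
\cite{MNa24}. Balmer's comparison map
\begin{equation}\label{eq:old}
  \Spc\Cell(G)^c\longrightarrow\Spec\Rep(G)
\end{equation}
relates its compact objects to the complex representation ring. This map
was shown to be a homeomorphism for the trivial group in~\cite{Del10},
for groups of prime order by Dell'Ambrogio and Meyer~\cite{DMe21}, and
for groups whose nontrivial elements have prime order by Dell'Ambrogio
and Martos~\cite{DMa24}. Barthel, Castellana, Heard, Naumann and Pol
\cite{BCHNP} proved the corresponding statement for modules over the
equivariant K-theory spectrum of any finite group, and Bunke and
D\"unzinger \cite{BD26} identified those modules with a large version of
the bootstrap category. Together, the last two results show that
\eqref{eq:old} is a homeomorphism for all finite groups, and they
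classify the localizing tensor ideals of $\Cell(G)$; see the
introduction of~\cite{DMa24}.

These results do not determine the spectrum of $\Cell(G)$ itself, since a
thick tensor ideal need be neither localizing nor generated by compact
objects. We compute that spectrum here. Let $\Zhat=\prod_p\bbZ_p$ and put
\[
  \Lambda:=\bbQ\times\Zhat,\qquad \Lambda_G:=\Rep(G)\otimes_\bbZ\Lambda .
\]
Every object $A$ has a rational part, on which $\Rep(G)\otimes\bbQ$ acts,
and a torsion part, on which $\Rep(G)\otimes\Zhat$ acts. Let
$\Ann(A)\subseteq\Lambda_G$ be the ideal of elements acting by the zero
morphism on both parts. These actions also give a comparison map
$\rho_G$ with values in $\Spec\Lambda_G$ (see Section~\ref{sec:ttg}).

\begin{Thm}[See Section~\ref{sec:spc}]
  \label{Thm:main}
  For every finite group~$G$, the comparison map is a homeomorphism
  \[
    \rho_G\colon\Spc\Cell(G)\overset{\sim}{\longrightarrow}
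    \Spec\bigl(\Rep(G)\otimes(\bbQ\times\Zhat)\bigr).
  \]
  It carries the support of any $A\in\Cell(G)$ to the closed set
  $V(\Ann(A))$.
\end{Thm}

Write $\ideal A$ for the thick tensor ideal generated by~$A$. It consists
of the objects obtained from $A$ by finitely many tensor products with
arbitrary objects, mapping cones and retracts. A \emph{Thomason subset}
of a Zariski spectrum is a union of sets $V(I)$ with $I$ finitely
generated. As $\Cell(G)$ is not rigid, its spectrum classifies a priori
only the radical ideals. The proof of the theorem shows that there are no
others.

\begin{Cor}
  \label{Cor:class}
  Let $G$ be finite. Every thick tensor ideal of $\Cell(G)$ is radical,
  and supports give a bijection between
  \begin{enumerate}[\rm(1)]
  \item thick tensor ideals of $\Cell(G)$ and
  \item Thomason subsets of $\Spec\Lambda_G$.
  \end{enumerate}
  We have $B\in\ideal A$ if and only if $\Ann(A)\subseteq\sqrt{\Ann(B)}$.
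\end{Cor}

For compact $A$ the ideal $\Ann(A)$ is extended from $\Rep(G)$, and we
recover the homeomorphism \eqref{eq:old} for all finite groups
(Corollary~\ref{Cor:compact}). For other objects it carries more
information, already when $G=1$. In that case, let
$e_p(A)\in\bbN\cup\{\infty\}$ be the least $e$ such that $p^e$ kills the
$p$-primary part of $\Kth_*(A;\bbQ/\bbZ)$. By the universal coefficient
theorem, the corollary says that $B\in\ideal A$ if and only if
\begin{itemize}
\item $\Kth_*(A)\otimes\bbQ=0$ implies $\Kth_*(B)\otimes\bbQ=0$, and
\item there is $c\ge1$ with $e_p(B)\le c\cdot e_p(A)$ for all primes~$p$.
\end{itemize}
So the algebras with K-theory $\bigoplus_p\bbZ/p$ and
$\bigoplus_p\bbZ/p^p$ generate different thick ideals, although they
generate the same localizing subcategory. Growth rates of torsion are
known to control thick ideals in another non-rigid setting, that of right
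bounded complexes of finitely generated modules; see Matsui--Takahashi
\cite{MT17}, Sanders--Zhang \cite{SZ25} and Zhu~\cite{Zhu26}.

Admitting non-compact objects also lets us treat infinite groups, for
which the compact objects are not closed under tensor products. Call a
countable group $G$ \emph{admissible} if it has finitely many conjugacy
classes of finite subgroups and its universal proper space $\underline EG$
can be chosen to be a countable $G$-CW-complex of finite dimension.
Finite groups, virtually polycyclic groups, hyperbolic groups and
arithmetic groups are admissible~\cite{Lue05}. Let $\Cellp(G)\subseteq\KK^G$
be the localizing subcategory generated by the $\Cont_0(G/H)$ with $H$
finite. Let $\Rfin(G)$ be the ring of class functions on the torsion
elements of $G$ that restrict to a virtual character of every finite
subgroup.

\begin{Thm}[See Section~\ref{sec:spc}]
  \label{Thm:infinite}
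  Let $G$ be admissible. Then $\Cellp(G)$ is a tensor triangulated
  category, and there is a homeomorphism
  \[
    \Spc\Cellp(G)\cong\Spec\bigl(\Rfin(G)\otimes(\bbQ\times\Zhat)\bigr)
  \]
  compatible with restriction to finite subgroups. All thick tensor
  ideals of $\Cellp(G)$ are radical, and they correspond bijectively to
  the Thomason subsets of this space.
\end{Thm}

Section~\ref{sec:range} examines the hypotheses. Neither condition in the
definition of admissibility can be omitted. For a compact Lie group,
$\rho_G$ is injective only if $G$ is finite. When $G$ is finite,
$\Lambda_G$ is the product of all completed local rings of $\Rep(G)$, and
one might hope that these completions describe the spectrum for every
compact Lie group. Proposition~\ref{Prop:Lie} rules this out as well. We
do not compute the spectrum in positive dimension, nor that of the full
category~$\KK^G$.

Our proof begins, as does that of \cite{DMa24}, with a reduction to
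cyclic groups by a theorem of Arano and Kubota~\cite{AK18}. We then
induce from a cyclic group to the circle and take the cone of a
cyclotomic polynomial. The K-theory of the resulting objects is a module
over a Dedekind domain, and their thick ideals can be read off from it
(Section~\ref{sec:circle}). The nilpotence of phantom maps carries this
information back to the cyclic group. Neither K\"ohler's universal
coefficient theorem, on which \cite{DMe21} depends, nor the results of
\cite{BCHNP,BD26} are used.

\section{The equivariant bootstrap category}
\label{sec:prelim}

Our groups are countable discrete groups or compact Lie groups, and
gradings are by~$\bbZ/2$. For the following facts see \cite{MN06}. The
category $\KK^G$ has countable coproducts, and these are preserved by the
minimal tensor product, whose unit is $\unit=\bbC$. For a closed subgroup
$H\le G$, restriction $\Res^G_H$ is an exact tensor functor and induction
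$\Ind^G_H$ is exact. Both preserve coproducts, and there is a projection
formula
\begin{equation}\label{eq:proj}
  \Ind^G_H(B\otimes\Res^G_HA)\cong\Ind^G_H(B)\otimes A.
\end{equation}
Induction is right adjoint to restriction if $G/H$ is compact, and left
adjoint if $G/H$ is discrete. For compact $G$, the functor
$\Kth^G_*=\KK^G_*(\unit,-)$ preserves coproducts and has countable
values, and $\Kth^G_*(\unit)$ is $\Rep(G)$ in even degree. We write
$\unit/r$ for a cone of $r\in\Rep(G)=\End(\unit)$, and we say that $r$
\emph{kills} $A$ if $r\cdot\mathrm{id}_A=0$.

\begin{Def}
  For a countable group $G$, let
  \[
    \Cellp(G):=\Loc\{\Cont_0(G/H)\mid H\le G\text{ finite}\}
  \]
  be the smallest triangulated subcategory of $\KK^G$ that contains these
  algebras and is closed under countable coproducts. For finite $G$ this
  is the category $\Cell(G)$ of~\cite{Del14}.
\end{Def}

Decomposing $G$-sets into orbits shows that these categories are closed
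under tensor products and are preserved by restriction and induction.

\begin{Rem}
  \label{Rem:cpts}
  Let $G$ be finite. The compact objects of $\Cell(G)$ are its dualizable
  objects, and they form the thick subcategory $\Cell(G)^c$ generated by
  the $\Cont(G/H)$ \cite[Prop.\,2.9]{Del14}. They fall into countably many
  isomorphism classes, and $\KK^G(L,A)$ is countable when $L$ is compact.
  If $\cat X$ is a set of compact objects, then a compact object of
  $\Loc(\cat X)$ lies in $\Thick(\cat X)$ \cite[Cor.\,2.4]{Del10}.
\end{Rem}

Meyer and Nadareishvili deduced the next result from
\cite[Cor.\,3.13]{AK18}. Its last assertion follows from the first by
Remark~\ref{Rem:cpts}.

\begin{Thm}[{\cite[Cor.\,3.3]{MNa24}}]
  \label{Thm:AK}
  For finite $G$, the algebras $\Cont(G/C)$ with $C$ cyclic generate the
  equivariant bootstrap category as a localizing subcategory. So this
  category equals $\Cell(G)$, and
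  $\unit\in\Thick\{\Cont(G/C)\mid C\text{ cyclic}\}$.
\end{Thm}

\begin{Rem}
  \label{Rem:ideals}
  Let $\cat T$ be a tensor triangulated category with countable
  coproducts preserved by~$\otimes$. Then
  $\ideal A=\Thick\{A\otimes B\mid B\in\cat T\}$. We use the following
  consequences throughout.
  \begin{enumerate}[\rm(1)]
  \item If $B_n$ is a retract of $A\otimes U_n$ for $n\in\bbN$, then
    $\bigoplus B_n\in\ideal A$, as it is a retract of
    $A\otimes\bigoplus U_n$. In particular, a thick tensor ideal is closed
    under countable sums with finitely many isomorphism types of summands.
  \item If $A'\in\ideal A$, then $A'\otimes B\in\ideal{A\otimes B}$, and
    $FA'\in\ideal{FA}$ for every exact tensor functor~$F$.
  \item By \eqref{eq:proj}, induction maps $\ideal{\Res^G_HA}$ into
    $\ideal A$.
  \end{enumerate}
\end{Rem}

The next lemma is a form of the classical fact that a composite of two
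phantom maps vanishes; compare \cite{CS98}.

\begin{Lem}
  \label{Lem:phantom}
  Let $G$ be finite, and let $U\in\Cell(G)$ be the sum of one compact
  object from each isomorphism class. If $f$ is an endomorphism of
  $A\in\Cell(G)$ with $\Kth^G_*(U\otimes f)=0$, then $f\circ f=0$.
\end{Lem}

\begin{proof}
  Since compact objects have compact duals, the hypothesis says that
  $f\circ g=0$ for every $g\colon L\to A$ with $L$ compact.

  We construct compact objects $0=L_0\to L_1\to\cdots$ with compatible maps
  to~$A$, using two kinds of steps. Given $L\to A$ with $L$ compact, we
  may put $L_{n+1}=L_n\oplus L$. Given $L\to L_j$ with $L$ compact,
  $j\le n$ and zero composite to~$A$, we may let $L_{n+1}$ be the cone of
  $L\to L_n$. Only countably many such data arise at each stage, so we can
  arrange that each is eventually treated. Then
  $\varinjlim\KK^G(L,L_n)\cong\KK^G(L,A)$ for all compact~$L$. Hence $A$ is
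  the homotopy colimit of the $L_n$, and there is a distinguished triangle
  \[
    \bigoplus L_n\longrightarrow\bigoplus L_n\overset{u}{\longrightarrow}A
    \overset{v}{\longrightarrow}\bigoplus\Sigma L_n .
  \]
  As $fu=0$, we have $f=wv$ for some $w\colon\bigoplus\Sigma L_n\to A$.
  Then $fw=0$, and so $f\circ f=0$.
\end{proof}

\section{The Balmer spectrum}
\label{sec:ttg}

The spectrum $\Spc\cat K$ of an essentially small tensor triangulated
category is its set of prime thick tensor ideals. The sets
$\supp(A)=\{\cat P\mid A\notin\cat P\}$ form a basis of closed
sets~\cite{Bal05}. A ring homomorphism $R\to\End_{\cat K}(\unit)$ gives a
continuous \emph{comparison map} $\Spc\cat K\to\Spec R$, which sends
$\cat P$ to the set of elements whose cone is not in~$\cat P$
\cite[Thm.\,5.3]{Bal10}.

Call a subset of $\Spec R$ \emph{basic} if it equals $V(I)$ for a finitely
generated ideal~$I$. Equivalently, it is closed and its complement is
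quasi-compact.

\begin{Def}
  A \emph{classifying support} on $\cat K$ assigns to each object $A$ a
  basic subset $\sigma(A)\subseteq\Spec R$ such that:
  \begin{enumerate}[(S1)]
  \item $\sigma$ is a support datum. That is, $\sigma(0)=\emptyset$,
    $\sigma(\unit)=\Spec R$, $\sigma(\Sigma A)=\sigma(A)$,
    $\sigma(A\oplus B)=\sigma(A)\cup\sigma(B)$,
    $\sigma(A\otimes B)=\sigma(A)\cap\sigma(B)$, and the cone of a map
    $A\to B$ has support in $\sigma(A)\cup\sigma(B)$.
  \item If $\sigma(B)\subseteq\sigma(A)$, then $B\in\ideal A$.
  \item Every basic subset is of the form $\sigma(A)$.
  \end{enumerate}
\end{Def}

\begin{Lem}
  \label{Lem:criterion}
  Let $\sigma$ be a classifying support. Then all thick tensor ideals of
  $\cat K$ are radical, and $\cat J\mapsto\bigcup_{A\in\cat J}\sigma(A)$ is
  a bijection from them to the Thomason subsets of $\Spec R$. The map
  $\gp\mapsto\{A\mid\gp\notin\sigma(A)\}$ is a homeomorphism
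  $\Spec R\to\Spc\cat K$ carrying $\sigma(A)$ to $\supp(A)$.
\end{Lem}

\begin{proof}
  Basic subsets are open and compact in the constructible topology. So if
  $\sigma(B)\subseteq\bigcup_{A\in\cat J}\sigma(A)$, then
  $\sigma(B)\subseteq\sigma(A)$ for a single $A\in\cat J$, and $B\in\cat J$
  by~(S2). Thus $\cat J$ is radical and is determined by its support. By
  (S1) and (S3) every Thomason subset occurs. A support datum on a
  spectral space that classifies the radical ideals in this way is
  isomorphic to $(\Spc\cat K,\supp)$ via the stated map, by
  \cite{Bal05,BKS07}; see \cite[Thm.\,2.19]{Del10}.
\end{proof}

We now construct $\rho_G$. Let $\unit_\bbQ$ be the universal UHF algebra,
and complete its unit map to a distinguished triangle
\[
  \Gamma\longrightarrow\unit\longrightarrow\unit_\bbQ\longrightarrow\Sigma\Gamma
\]
in $\Cell(1)$. Then $\Kth_*(\Gamma)$ is $\bbQ/\bbZ$ in odd degree. The
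K\"unneth and universal coefficient theorems \cite{RS87} give the
following facts. We have $\Gamma\otimes\unit_\bbQ=0$. The object
$\Sigma\Gamma$ is a homotopy colimit of the objects $\unit/m!$. The graded
endomorphism rings of $\unit_\bbQ$ and $\Gamma$ are $\bbQ$ and $\Zhat$, in
even degree.

For the rest of this section, $G$ is a compact Lie group, possibly finite,
and $\cat T\subseteq\KK^G$ is a localizing subcategory that contains
$\unit$ and is closed under~$\otimes$. With trivial actions, $\unit_\bbQ$
and $\Gamma$ are objects of~$\cat T$. The tensor ideals
$\cat T\otimes\unit_\bbQ$ and $\cat T\otimes\Gamma$ are tensor triangulated
categories with units $\unit_\bbQ$ and~$\Gamma$. Let
\[
  \cat T^\sharp:=(\cat T\otimes\unit_\bbQ)\times(\cat T\otimes\Gamma).
\]
We regard an object $(B,B')$ of $\cat T^\sharp$ also as the object
$B\oplus B'$ of~$\cat T$. So the unit of $\cat T^\sharp$ is
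\[
  E:=\unit_\bbQ\oplus\Gamma,
\]
and $A\mapsto A\otimes E$ is an essentially surjective exact tensor functor
$\cat T\to\cat T^\sharp$. The triangle above shows that
$\ideal A=\ideal{A\otimes E}$ in~$\cat T$. Hence taking preimages is a
bijection from the thick tensor ideals of $\cat T^\sharp$ to those
of~$\cat T$, and $\Spc\cat T^\sharp\cong\Spc\cat T$. The actions of
$\Rep(G)$ and $\Lambda$ on $E$ define a ring homomorphism from
$\Lambda_G=\Rep(G)\otimes\Lambda$ to $\End_{\cat T^\sharp}(E)$, which is
compatible with restriction to subgroups.

\begin{Not}
  For $r\in\Lambda_G$, let $E/r$ be the cone of $r\colon E\to E$. For an
  ideal $I=(r_1,\dots,r_k)$, put $E/I:=E/r_1\otimes\dots\otimes E/r_k$. Let
  $\Ann(A)\subseteq\Lambda_G$ be the annihilator of the identity of
  $A\otimes E$. The comparison map of $\cat T^\sharp$ becomes
  \[
    \rho_G\colon\Spc\cat T\longrightarrow\Spec\Lambda_G,\qquad
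    \cat P\longmapsto\{r\mid E/r\notin\cat P\}.
  \]
\end{Not}

\begin{Rem}
  \label{Rem:action}
  The group $\Kth^G_*(A\otimes E)$ is the sum of the rational vector space
  $\Kth^G_*(A\otimes\unit_\bbQ)=\Kth^G_*(A)\otimes\bbQ$ and the torsion group
  $\Kth^G_*(A\otimes\Gamma)$. A torsion group has a unique $\Zhat$-module
  structure, because $\Zhat/m=\bbZ/m$. So the action of $\Lambda_G$ on
  $\Kth^G_*(A\otimes E)$ is determined by this decomposition and by the
  action of $\Rep(G)$.
\end{Rem}

\begin{Lem}
  \label{Lem:homs}
  If $G$ is finite and $A,B\in\Cell(G)^c$, then the canonical map
  \[
    \KK^G_*(A,B)\otimes\Lambda\longrightarrow
    \Hom_{\Cell(G)^\sharp}(A\otimes E,B\otimes E)_*
  \]
  is bijective. In particular, the graded endomorphism ring of $E$ in
  $\Cell(G)^\sharp$ is $\Lambda_G$, in even degree.
\end{Lem}

\begin{proof}
  By duality we may assume $A=\unit$. Let $F$ be $\unit_\bbQ$ or~$\Gamma$.
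  By the Green--Julg isomorphism, we must show that
  $\Kth_*(B')\otimes\KK(F,F)\to\KK_*(F,B'\otimes F)$ is bijective for
  $B'=B\rtimes G$. Both sides are homological in~$B'$, as $\KK(F,F)$ is
  flat over~$\bbZ$, and they agree for $B'=\bbC$. Finally
  $B\rtimes G\in\Thick(\bbC)$, since each $\Cont(G/H)\rtimes G$ has finite
  dimension.
\end{proof}

The arguments in the next lemma are those of \cite[\S2 and \S7]{Bal10}.

\begin{Lem}
  \label{Lem:Koszul}
  Let $I,J\subseteq\Lambda_G$ be finitely generated ideals and $A\in\cat T$.
  \begin{enumerate}[\rm(1)]
  \item $A\in\ideal{E/I}$ if and only if $I\subseteq\sqrt{\Ann(A)}$. Hence
    $\ideal{E/I}$ depends only on $V(I)$, and $\sqrt{\Ann(A)}$ depends only
    on $\ideal A$.
  \item $\ideal{E/I\otimes E/J}=\ideal{E/(I+J)}$ and
    $\ideal{E/I\oplus E/J}=\ideal{E/IJ}$.
  \item If $G$ is finite, then $\sqrt{\Ann(E/I)}=\sqrt I$.
  \end{enumerate}
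\end{Lem}

\begin{proof}
  We work in $\cat T^\sharp$ and write $I=(r_1,\dots,r_k)$ and
  $J=(s_1,\dots,s_l)$.

  (1) The objects on which $r$ is nilpotent form a thick tensor ideal. It
  contains $E/r$, which is killed by~$r^2$. Conversely, if $r^n$ kills~$A$,
  then $A$ is a retract of $A\otimes E/r^n$, which lies in
  $\ideal{A\otimes E/r}$ by the octahedral axiom. Apply this to
  $r_1,\dots,r_k$ in turn.

  (2) The first equality and the inclusion $\subseteq$ in the second follow
  from~(1). By the octahedral axiom, $E/IJ$ lies in the ideal generated by
  $\bigotimes_{i,j}(E/r_i\oplus E/s_j)$. When this product is expanded,
  each summand has all the $E/r_i$ or all the $E/s_j$ among its factors.
  So it lies in $\ideal{E/I\oplus E/J}$.

  (3) The inclusion $\supseteq$ follows from~(1). Every finitely generated
  ideal of $\Lambda$ is principal, with annihilator generated by an
  idempotent. So $\Lambda$ is coherent, and so is the finite free
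  $\Lambda$-algebra~$\Lambda_G$. By Lemma~\ref{Lem:homs} and induction, the
  $\Lambda_G$-modules
  \[
    H_j:=\Hom_{\cat T^\sharp}(E,E/(r_1,\dots,r_j))_*,\qquad 0\le j\le k,
  \]
  are finitely presented, and $H_j/r_{j+1}H_j$ embeds in $H_{j+1}$. If
  $\gp\supseteq I$ is prime, Nakayama's lemma gives $(H_j)_\gp\ne0$ for
  all~$j$. As $\Ann(E/I)$ annihilates $H_k$, it is contained in~$\gp$.
\end{proof}

\section{A computation for the circle group}
\label{sec:circle}

Let $\bbT$ be the circle group, so that $\Rep(\bbT)=\bbZ[x^{\pm1}]$. In
this section we work in the tensor triangulated category
\[
  \cat S:=\Loc(\unit)\subseteq\KK^\bbT .
\]
The functor $\Kth^\bbT_*$ detects isomorphisms in~$\cat S$.

Every nonzero $t\in\Rep(\bbT)$ kills $\unit/t$. Indeed,
$\Kth^\bbT_1(\unit/t)=0$, so $\End(\unit/t)$ embeds in
$\Kth^\bbT_0(\unit/t)=\Rep(\bbT)/(t)$. Consequently $t$ kills
$W\otimes\unit/t$ for every~$W$.

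Fix a cyclotomic polynomial $\Phi$ and put
\[
  \cO:=\Rep(\bbT)/(\Phi),\qquad M:=\unit/\Phi .
\]
The ring $\cO$ is a Dedekind domain with finite residue fields, and
$\Kth^\bbT_*(M)$ is $\cO$ in even degree. For each maximal ideal $\gm$
of~$\cO$, choose $t_\gm\in\Rep(\bbT)$ whose image in $\cO$ has valuation
one at~$\gm$. For $k\ge0$, the finite ring $\cO/(t_\gm^k)$ acts on
$M\otimes\unit/t_\gm^k$, and it has $\cO/\gm^k$ as a direct factor. Let
$L(\gm,k)$ be the summand of $M\otimes\unit/t_\gm^k$ cut out by the
corresponding idempotent. Its K-theory is $\cO/\gm^k$ in even degree.
There are distinguished triangles
\begin{equation}\label{eq:Ltriangle}
  L(\gm,i)\longrightarrow L(\gm,i+j)\longrightarrow L(\gm,j)
  \longrightarrow\Sigma L(\gm,i).
\end{equation}
To see this, apply the octahedral axiom to $t_\gm^i\cdot t_\gm^j$ acting
on~$M$. The idempotent for $k=i+j$ acts on the resulting triangle and cuts
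out \eqref{eq:Ltriangle}, and a direct summand of a distinguished triangle
is distinguished.

\begin{Lem}
  \label{Lem:split}
  Let $W\in\cat S$ be killed by~$\Phi$.
  \begin{enumerate}[\rm(1)]
  \item If $\Kth^\bbT_*(W)$ is a rational vector space, then $W$ is a
    countable sum of shifts of $M\otimes\unit_\bbQ$.
  \item If $\Kth^\bbT_*(W)$ is annihilated by a nonzero integer, then $W$
    is a countable sum of shifts of objects $L(\gm,k)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $\eta\colon\unit\to M$ be the canonical map. Since $\Phi$ kills~$W$,
  the map $\eta\otimes W\colon W\to M\otimes W$ has a retraction~$\mu$. For
  $z\colon\Sigma^i\unit\to W$, put
  \[
    \tilde z:=\mu\circ(M\otimes z)\colon\Sigma^iM\longrightarrow W .
  \]
  Then $\tilde z$ extends $z$ along~$\eta$, and $z\mapsto\tilde z$ is
  $\Rep(\bbT)$-linear.

  In case (1) we have $W\cong W\otimes\unit_\bbQ$. Choose a homogeneous
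  basis of $\Kth^\bbT_*(W)$ over the field $\cO\otimes\bbQ$. The sum of the
  maps $\tilde z\otimes\unit_\bbQ$ over this basis is an isomorphism on
  K-theory, and hence an isomorphism.

  In case (2), $\Kth^\bbT_*(W)$ is a module over a proper quotient
  of~$\cO$, which is an Artinian principal ideal ring. So it is a direct
  sum of cyclic modules $\cO z\cong\cO/\gm^k$ with $z$ homogeneous. For
  such a generator, linearity gives $t_\gm^k\tilde z=0$. Thus $\tilde z$
  extends to $\Sigma^iM\otimes\unit/t_\gm^k$. The restriction of this
  extension to $\Sigma^iL(\gm,k)$ maps the K-theory isomorphically
  onto~$\cO z$. Again the sum of these maps is an isomorphism.
\end{proof}

Let $W$ be killed by $\Phi$ and have torsion K-theory. Its \emph{exponent}
$e_W(\gm)\in\bbN\cup\{\infty\}$ is the least $k$ such that $\gm^k$
annihilates the $\gm$-primary part of $\Kth^\bbT_*(W)$.

\begin{Lem}
  \label{Lem:exponent}
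  Let $W\in\cat S$ be killed by $\Phi$ and have torsion K-theory. Then
  $\ideal W=\ideal L$, where $L$ is the sum of the $L(\gm,k)$ over all
  $\gm$ and all integers $0\le k\le e_W(\gm)$. In particular, $\ideal W$
  depends only on the function~$e_W$.
\end{Lem}

\begin{proof}
  Let $1\le k\le e_W(\gm)$. The K-theory of $W\otimes\unit/t_\gm^k$ is a
  module over $\cO/(t_\gm^k)$. It maps onto the kernel of $t_\gm^k$ in
  $\Kth^\bbT_*(W)$, which contains an element with annihilator~$\gm^k$. So
  $W\otimes\unit/t_\gm^k$ has exponent exactly $k$ at~$\gm$. By
  Lemma~\ref{Lem:split}, it has a shift of $L(\gm,k)$ as a summand.
  Remark~\ref{Rem:ideals}\,(1) now gives $L\in\ideal W$.

  Conversely, $W\otimes\unit_\bbQ=0$, so
  $\Sigma W\cong W\otimes\Sigma\Gamma$ is a homotopy colimit of the objects
  $W_m:=W\otimes\unit/m!$. It is therefore enough to show that
  $\bigoplus_mW_m\in\ideal L$. The K-theory of $W_m$ is annihilated
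  by~$m!$. It is an extension of a submodule of $\Kth^\bbT_*(W)$ by a
  quotient of $\Kth^\bbT_*(W)$, so $e_{W_m}\le2e_W$. By
  Lemma~\ref{Lem:split}, $\bigoplus_mW_m$ is a countable sum of shifts of
  objects $L(\gm,i+j)$ with $i,j\le e_W(\gm)$. Take the sum of the
  corresponding triangles \eqref{eq:Ltriangle}. Its middle term is
  $\bigoplus_mW_m$, and its outer terms lie in $\ideal L$ by
  Remark~\ref{Rem:ideals}\,(1).
\end{proof}

\begin{Prop}
  \label{Prop:circle}
  Let $W\in\cat S$ be killed by~$\Phi$. There is an element
  $a\in\Lambda_\bbT$ that annihilates $\Kth^\bbT_*(W\otimes E)$ and
  satisfies $\ideal W=\ideal{E/(\Phi,a)}$.
\end{Prop}

\begin{proof}
  We have
  \[
    \Lambda_\bbT/(\Phi)=\cO\otimes\Lambda
    =(\cO\otimes\bbQ)\times\prod_\gm\widehat{\cO}_\gm .
  \]
  Let $e$ be the exponent function of $W\otimes\Gamma$. Put $a_0=1$ if
  $W\otimes\unit_\bbQ=0$, and $a_0=0$ otherwise. Put
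  $a_\gm=t_\gm^{e(\gm)}$, where $t_\gm^\infty:=0$. Let $a\in\Lambda_\bbT$
  lift $(a_0,(a_\gm)_\gm)$. By Remark~\ref{Rem:action}, $a$ annihilates
  $\Kth^\bbT_*(W\otimes E)$.

  The object $W':=E/(\Phi,a)\cong M\otimes E/a$ is killed by~$\Phi$. Its
  rational part vanishes exactly when that of $W$ does. So the two
  rational parts generate the same ideal, by Lemma~\ref{Lem:split}\,(1).
  The K-theory of $W'\otimes\Gamma$ is an extension of the kernel and the
  cokernel of $a$ acting on $\Kth^\bbT_*(M\otimes\Gamma)=\cO\otimes\bbQ/\bbZ$.
  If $e(\gm)$ is finite, the $\gm$-primary parts of this kernel and
  cokernel are $\cO/\gm^{e(\gm)}$ and~$0$. If $e(\gm)=\infty$, they are not
  annihilated by any power of~$\gm$. So $W'\otimes\Gamma$ has exponent
  function~$e$, and $\ideal{W'\otimes\Gamma}=\ideal{W\otimes\Gamma}$ by
  Lemma~\ref{Lem:exponent}.
\end{proof}

We can now treat finite cyclic groups.

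\begin{Prop}
  \label{Prop:cyclic}
  Let $C$ be a finite cyclic group and $A\in\Cell(C)$. Then
  $\ideal A=\ideal{E/I}$ for some finitely generated ideal
  $I\subseteq\Lambda_C$.
\end{Prop}

\begin{proof}
  Identify $C$ with the subgroup of $\bbT$ generated by $c=e^{2\pi i/n}$,
  so that $\Rep(C)=\bbZ[x]/(x^n-1)$. Write $\Res$ and $\Ind$ for the
  functors between $\KK^\bbT$ and $\KK^C$. Clearly $\Res$ maps $\cat S$
  into $\Cell(C)$. We need two facts about induction.

  First, $\Ind$ maps $\Cell(C)$ into~$\cat S$. Indeed, for $D\le C$ we have
  $\Ind\Cont(C/D)=\Cont(\bbT/D)$, and $\bbT/D$ is the unit circle in the
  representation $V=x^{|D|}$. The unit disc gives a distinguished triangle
  with vertices $\Cont_0(V)$, $\unit$ and $\Cont(\bbT/D)$, and
  $\Cont_0(V)\cong\unit$ by equivariant Bott periodicity.

  Second, $\Res\Ind B\in\Thick(B)$ for every~$B$. Indeed, restricting
  functions to the arc from $1$ to $c$ identifies $\Res\Ind B$ with the
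  mapping torus
  \[
    \{f\in\Cont([0,1],B)\mid f(1)=c^{-1}\cdot f(0)\},
  \]
  on which $C$ acts pointwise. Evaluation at $0$ is a surjection onto $B$
  with kernel $\Sigma B$. Linear interpolation gives an equivariant,
  completely positive, contractive section, so this extension yields a
  distinguished triangle.

  Let $U\in\Cell(C)$ be as in Lemma~\ref{Lem:phantom}. For $d\mid n$, let
  $\Phi_d$ be the $d$-th cyclotomic polynomial and put
  \[
    A_d:=A\otimes\Res(\unit/\Phi_d),\qquad
    W_d:=\Ind(U\otimes A)\otimes\unit/\Phi_d .
  \]
  Proposition~\ref{Prop:circle} applies to $W_d$ and provides
  $a_d\in\Lambda_\bbT$. Let $I_d\subseteq\Lambda_C$ be generated by the
  restrictions of $\Phi_d$ and~$a_d$. Then
  \[
    E/I_d=\Res\bigl(E/(\Phi_d,a_d)\bigr)\in\ideal{\Res W_d}
    \subseteq\ideal{\Res\Ind(U\otimes A)}\subseteq\ideal A .
  \]

  On the other hand, adjunction and \eqref{eq:proj} give an isomorphism
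  \[
    \Kth^C_*(U\otimes A_d\otimes E)\cong\Kth^\bbT_*(W_d\otimes E).
  \]
  It is $\Rep(\bbT)$-linear and respects the two summands of~$E$, so it is
  $\Lambda_\bbT$-linear by Remark~\ref{Rem:action}. Hence $a_d$ annihilates
  the left side, and Lemma~\ref{Lem:phantom} shows that $a_d^2$ acts by
  zero on $A_d\otimes E$. So does~$\Phi_d$. Thus $A_d\in\ideal{E/I_d}$ by
  Lemma~\ref{Lem:Koszul}\,(1).

  The product of the $\Phi_d$ for $d\mid n$ is $x^n-1$, which restricts to
  zero. So $A$ is a retract of $A\otimes\Res(\unit/(x^n-1))$, and this
  object lies in $\Thick\{A_d: d\mid n\}$ by the octahedral axiom. We
  conclude that $\ideal A=\ideal{\bigoplus_dE/I_d}$. By
  Lemma~\ref{Lem:Koszul}\,(2) we may take $I=\prod_dI_d$.
\end{proof}

\begin{Cor}
  \label{Cor:cyclic}
  For a finite cyclic group~$C$, the formula $\sigma_C(A):=V(\Ann(A))$
  defines a classifying support on $\Cell(C)$, with $\sigma_C(E/I)=V(I)$.
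  If $\varphi\colon D\to C$ is an injective homomorphism, then
  $\sigma_D(\varphi^*A)$ is the preimage of $\sigma_C(A)$ under
  $\Spec\Lambda_D\to\Spec\Lambda_C$.
\end{Cor}

\begin{proof}
  If $\ideal A=\ideal{E/I}$, then $\sigma_C(A)=V(I)$ by
  Lemma~\ref{Lem:Koszul}\,(1) and~(3). Moreover
  $\ideal{E/I}=\{B\mid\sigma_C(B)\subseteq V(I)\}$. Together with
  Proposition~\ref{Prop:cyclic} and Lemma~\ref{Lem:Koszul}\,(2), this gives
  (S1)--(S3). The last claim holds because $\ideal A=\ideal{E/I}$ implies
  $\ideal{\varphi^*A}=\ideal{E/I\Lambda_D}$.
\end{proof}

\section{Descent to cyclic subgroups}
\label{sec:descent}

In this section $G$ is admissible and $\Lambda_G:=\Rfin(G)\otimes\Lambda$.
For finite $G$ this agrees with our earlier notation. We show that both
$\Cellp(G)$ and $\Spec\Lambda_G$ are controlled by the finite cyclic
subgroups.

The map $P\to\unit$ below is the Dirac morphism of \cite{MN06}, and the
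construction is the phantom tower of \cite{Mey08}. We need to know that it
stops after finitely many steps. For finite $G$ one can take $P=\unit$.

\begin{Lem}
  \label{Lem:unit}
  There are $P\in\Cellp(G)$ and a morphism $P\to\unit$ whose restriction to
  every finite subgroup is invertible. The category $\Cellp(G)$ is tensor
  triangulated with unit~$P$, and restriction to a finite subgroup is a
  tensor functor on it. The algebras $\Cont_0(G/C)$ with $C$ finite cyclic
  generate $\Cellp(G)$ as a thick tensor ideal.
\end{Lem}

\begin{proof}
  A map $f\colon S\to S'$ of countable $G$-sets defines a class in
  $\KK^G(\Cont_0(S),\Cont_0(S'))$, given by the Hilbert module with fibres
  $\ell^2(f^{-1}(s'))$. This is functorial, commutes with restriction, and
  turns disjoint unions into coproducts. So it extends to an additive
  functor on countably generated free modules over the orbit category.
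  Apply it to the augmented cellular Bredon complex of a countable
  $d$-dimensional model of $\underline EG$. We obtain a complex
  \[
    0\longrightarrow P_d\overset{\partial_d}{\longrightarrow}\cdots
    \overset{\partial_1}{\longrightarrow}P_0
    \overset{\pi_0}{\longrightarrow}\unit\longrightarrow0
  \]
  in $\KK^G$, where each $P_i$ is a countable sum of algebras
  $\Cont_0(G/H)$ with $H$ finite. Its restriction to a finite subgroup $H$
  is contractible, because $\underline EG$ is $H$-equivariantly
  contractible. So it becomes exact under the homological functor
  \[
    F:=\bigl(\KK^G_*(\Cont_0(G/H),-)\bigr)_{H\text{ finite}}
    =\bigl(\Kth^H_*\circ\Res^G_H\bigr)_{H\text{ finite}} .
  \]
  Note that a morphism out of $P_i$ vanishes if $F$ sends it to zero.

  Put $N_0=\unit$ and $P_i=0$ for $i>d$. Suppose that
  $\pi_i\colon P_i\to N_i$ is given and that $F(\pi_i)$ is a cokernel of
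  $F(\partial_{i+1})$. Form a distinguished triangle
  $N_{i+1}\to P_i\to N_i\to\Sigma N_{i+1}$. Then $F(N_{i+1})$ is the kernel
  of $F(\pi_i)$. We have $\pi_i\partial_{i+1}=0$, so $\partial_{i+1}$ lifts
  to $\pi_{i+1}\colon P_{i+1}\to N_{i+1}$, and $F(\pi_{i+1})$ is a cokernel
  of $F(\partial_{i+2})$. This induction ends with $F(N_{d+1})=0$. Let $P$
  be the fibre of the composite
  \[
    \unit=N_0\longrightarrow\Sigma N_1\longrightarrow\cdots
    \longrightarrow\Sigma^{d+1}N_{d+1}.
  \]
  By the octahedral axiom, $P\in\Thick(P_0,\dots,P_d)$.

  The map $P\to\unit$ is an isomorphism under~$F$. Its restriction to a
  finite subgroup $H$ is a morphism of $\Cell(H)$, and is therefore
  invertible. By \eqref{eq:proj}, the map $A\otimes P\to A$ is invertible
  for $A=\Cont_0(G/H)$, and hence for all $A\in\Cellp(G)$. So $P$ is a
  tensor unit for $\Cellp(G)$.

  There are finitely many conjugacy classes of finite subgroups. By
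  Remark~\ref{Rem:ideals}\,(1), each $P_i$, and hence~$P$, lies in the thick
  tensor ideal generated by the $\Cont_0(G/H)$. Finally,
  $\Cont_0(G/H)=\Ind^G_H\unit$ lies in the thick subcategory generated by
  the $\Cont_0(G/C)$ with $C\le H$ cyclic, by Theorem~\ref{Thm:AK}.
\end{proof}

For a finite cyclic subgroup~$C$, restriction of class functions induces
$j_C\colon\Spec\Lambda_C\to\Spec\Lambda_G$. A homomorphism $D\to C$
between subgroups is a \emph{conjugation} if it has the form
$h\mapsto ghg^{-1}$ with $g\in G$. Call a family of subsets
$Z_C\subseteq\Spec\Lambda_C$, indexed by the finite cyclic subgroups,
\emph{compatible} if $Z_D$ is the preimage of $Z_C$ for every conjugation
$D\to C$. The next proof follows the classical description of
$\Spec\Rep(G)$ for finite groups; see \cite[\S11.4]{Ser77}.

\begin{Lem}
  \label{Lem:glue}
  The maps $j_C$ are jointly surjective. The assignment
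  $Z\mapsto(j_C^{-1}Z)_C$ is a bijection from the basic subsets of
  $\Spec\Lambda_G$ to the compatible families of basic subsets.
\end{Lem}

\begin{proof}
  Let $C$ range over representatives of the conjugacy classes. The ring
  homomorphism $\Rfin(G)\to\prod_C\Rep(C)$ is finite and injective, and it
  remains so after tensoring with the flat ring~$\Lambda$. Hence the $j_C$
  are closed and jointly surjective.

  Suppose $j_C(\gq)=j_{C'}(\gq')$. We claim that $\gq$ and $\gq'$ are the
  images of one point of some $\Spec\Lambda_D$ under conjugations $D\to C$
  and $D\to C'$. Choose an algebraically closed field $k$ and homomorphisms
  $\psi\colon\Lambda_C\to k$ and $\psi'\colon\Lambda_{C'}\to k$, with kernels
  $\gq$ and~$\gq'$, that agree on~$\Lambda_G$. In particular they agree
  on~$\Lambda$. Let $p\ge0$ be the characteristic of~$k$. Let $N$ be the
  least common multiple of the orders of the finite subgroups, and let $m$
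  be the part of $N$ prime to~$p$. If $p=0$, we put $m=N$ and regard every
  torsion element as its own $p'$-part.

  Let $\cO_N=\bbZ[e^{2\pi i/N}]$ and fix a homomorphism
  $\theta\colon\cO_N\to k$. It maps the complex $m$-th roots of unity
  bijectively onto the $N$-th roots of unity in~$k$. Since $\Rep(C)$ is the
  group ring of the dual of~$C$, there is $g\in C$ with $g^m=1$ such that
  $\psi(f)=\theta(f(g))$ for all $f\in\Rep(C)$. In the same way $\psi'$
  gives $g'\in C'$. Therefore
  \begin{equation}\label{eq:agree}
    \theta(f(g))=\theta(f(g'))\qquad\text{for all }f\in\cO_N\otimes\Rfin(G).
  \end{equation}

  Let $f$ take the value $m$ on the torsion elements whose $p'$-part is
  conjugate to~$g$, and $0$ on the others. We check that
  $f\in\cO_N\otimes\Rfin(G)$. As $\cO_N$ is free of finite rank over~$\bbZ$,
  it suffices that $f|_H\in\cO_N\otimes\Rep(H)$ for every finite
  subgroup~$H$. By Brauer's characterization of characters
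  \cite[Thm.\,21]{Ser77}, this can be tested on nilpotent subgroups
  $H=H_p\times H_{p'}$. There $f$ is inflated from a class function on
  $H_{p'}$ whose values are integer multiples of $|H_{p'}|$. The inner
  products of such a function with the irreducible characters lie
  in~$\cO_N$, as required.

  Now $\theta(f(g))=m\ne0$ in~$k$, so \eqref{eq:agree} shows that $g'$ is
  conjugate to~$g$. Let $D$ be generated by~$g$. Then $\psi$ and $\psi'$
  factor through the same homomorphism $\Lambda_D\to k$, via the inclusion
  $D\to C$ and the conjugation $D\to C'$ with $g\mapsto g'$. This proves
  the claim.

  Let $(Z_C)$ be a compatible family of basic subsets and put
  $Z=\bigcup_Cj_C(Z_C)$. By the claim, $j_C^{-1}Z=Z_C$. The union can be
  taken over finitely many representatives, so $Z$ is closed. Its
  complement is the union of the images of the complements of these~$Z_C$,
  so it is quasi-compact. Thus $Z$ is basic. It is unique by joint
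  surjectivity. Conversely, the preimages of a basic subset are basic and
  compatible.
\end{proof}

\section{Computation of the spectrum}
\label{sec:spc}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:infinite}}]
  By Lemma~\ref{Lem:unit}, $\Cellp(G)$ is tensor triangulated. Below, $C$
  and $D$ denote finite cyclic subgroups. For $A\in\Cellp(G)$, the sets
  $\sigma_C(\Res^G_CA)$ form a compatible family of basic subsets, by
  Corollary~\ref{Cor:cyclic}. By Lemma~\ref{Lem:glue}, there is a unique
  basic subset $\sigma_G(A)\subseteq\Spec\Lambda_G$ with
  \begin{equation}\label{eq:sigma}
    j_C^{-1}\sigma_G(A)=\sigma_C(\Res^G_CA)\qquad\text{for all }C.
  \end{equation}
  We show that $\sigma_G$ is a classifying support. Condition (S1) holds
  because it holds for each $\sigma_C$ and the $j_C$ are jointly surjective.

  For (S2), suppose $\sigma_G(B)\subseteq\sigma_G(A)$. Then
  $\Res^G_CB\in\ideal{\Res^G_CA}$ for all~$C$. By
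  Remark~\ref{Rem:ideals}\,(3),
  \[
    B\otimes\Cont_0(G/C)\cong\Ind^G_C\Res^G_CB\in\ideal A .
  \]
  The objects $X$ with $B\otimes X\in\ideal A$ form a thick tensor ideal. It
  contains $P$ by Lemma~\ref{Lem:unit}, so $B\in\ideal A$.

  For (S3), let $Z$ be basic. For each $C$ choose $K_C\in\Cell(C)$ with
  $\sigma_C(K_C)=j_C^{-1}Z$, and put
  \[
    A:=\bigoplus_C\Ind^G_CK_C,
  \]
  where $C$ runs over representatives of the conjugacy classes. Let $D$ be
  one of these representatives. By the Mackey formula, $\Res^G_DA$ is a
  countable sum of objects $\Ind^D_L\varphi^*K_C$, where $L\le D$ and
  $\varphi\colon L\to C$ is a conjugation. One of these summands is~$K_D$.
  The objects $\varphi^*K_C$ and $\Res^D_LK_D$ both have support
  $j_L^{-1}Z$. So $\varphi^*K_C\in\ideal{\Res^D_LK_D}$, and every summand
  lies in $\ideal{K_D}$. There are only finitely many triples
  $(L,C,\varphi)$, since $\varphi$ is a map between finite sets. By
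  Remark~\ref{Rem:ideals}\,(1), we get $\ideal{\Res^G_DA}=\ideal{K_D}$.
  Hence $\sigma_G(A)=Z$.

  Lemma~\ref{Lem:criterion} now gives the homeomorphism and the
  classification of ideals. For a finite subgroup~$H$, formula
  \eqref{eq:sigma} for $G$ and for $H$ shows that $\sigma_H(\Res^G_HA)$ is
  the preimage of $\sigma_G(A)$. This is the compatibility with restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:main}} and
  Corollary~\textup{\ref{Cor:class}}]
  Let $G$ be finite. We have just seen that
  \[
    \gp\longmapsto\cat P_\gp:=\{A\mid\gp\notin\sigma_G(A)\}
  \]
  is a homeomorphism $\Spec\Lambda_G\to\Spc\Cell(G)$. For a finitely
  generated ideal $I\subseteq\Lambda_G$ we have
  $\Res^G_C(E/I)=E/I\Lambda_C$, so $\sigma_G(E/I)=V(I)$ by~\eqref{eq:sigma}.
  It follows that
  \[
    \rho_G(\cat P_\gp)=\{r\mid\gp\in V(r)\}=\gp .
  \]
  So $\rho_G$ is the inverse homeomorphism. Given $A$, write
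  $\sigma_G(A)=V(I)$ with $I$ finitely generated. Then $\ideal A=\ideal{E/I}$
  by~(S2), and Lemma~\ref{Lem:Koszul} gives $\sqrt{\Ann(A)}=\sqrt I$. Thus
  $\sigma_G(A)=V(\Ann(A))$. The remaining assertions follow from
  Lemma~\ref{Lem:criterion}.
\end{proof}

Restricting to compact objects gives a new proof of the known result
recalled in the introduction, and in particular of the main theorem
of~\cite{DMe21}.

\begin{Cor}
  \label{Cor:compact}
  For every finite group~$G$, the map \eqref{eq:old} is a homeomorphism.
\end{Cor}

\begin{proof}
  For compact $A$, let $J_A\subseteq\Rep(G)$ be the annihilator of
  $\mathrm{id}_A$. By Lemma~\ref{Lem:homs} and flatness,
  $\Ann(A)=J_A\Lambda_G$. So $\sigma_G(A)$ is the preimage of $V(J_A)$ under
  $\Spec\Lambda_G\to\Spec\Rep(G)$. This map is surjective, because
  $\Spec\Lambda\to\Spec\bbZ$ is. Hence $A\mapsto V(J_A)$ satisfies~(S1), and
  it sends $\unit/r$ to $V(r)$, which gives~(S3). If
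  $V(J_B)\subseteq V(J_A)$, then $B$ lies in
  $\ideal A\subseteq\Loc\{A\otimes\Cont(G/H)\mid H\le G\}$. By
  Remark~\ref{Rem:cpts}, $B$ lies in the ideal of $\Cell(G)^c$ generated
  by~$A$. So Lemma~\ref{Lem:criterion} applies, and as above the resulting
  homeomorphism is inverse to~\eqref{eq:old}.
\end{proof}

\begin{Rem}
  Let $G$ be finite and $A,B\in\Cell(G)$. Lemma~\ref{Lem:Koszul}\,(1) also
  holds for $\cat T=\KK^G$. So if $B$ lies in the thick tensor ideal of
  $\KK^G$ generated by~$A$, then $\Ann(A)\subseteq\sqrt{\Ann(B)}$. The
  criterion in Corollary~\ref{Cor:class} is therefore unchanged if tensor
  products with arbitrary separable $G$-C*-algebras are allowed.
\end{Rem}

\section{The range of the theorems}
\label{sec:range}

Let $G$ be a compact Lie group. Its equivariant bootstrap category
$\mathfrak B^G$ consists of the objects equivalent to an action on a
C*-algebra of Type~I \cite[\S3.1]{DEM14}. It is localizing, closed under
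tensor products and preserved by restriction. The ring $\Rep(G)$ is
finitely generated~\cite{Seg68}. For $s\in\Rep(G)$, let $\Gamma_s$ be the
fibre of the map from $\unit$ to the mapping telescope $\unit[s^{-1}]$. For
a maximal ideal $\gm=(s_1,\dots,s_k)$, put
$\Gamma_\gm=\Gamma_{s_1}\otimes\dots\otimes\Gamma_{s_k}$. This is the unit
of the category of $\gm$-torsion objects.

\begin{Prop}
  \label{Prop:Lie}
  Let $G$ be a compact Lie group of positive dimension. There is a maximal
  ideal $\gm\subset\Rep(G)$ such that
  $\supp(\Gamma_\gm)\subseteq\Spc\mathfrak B^G$ has at least
  $2^{2^{\aleph_0}}$ points. Consequently, $\supp(\Gamma_\gm)$ does not
  embed in the Zariski spectrum of the $\gm$-adic completion of $\Rep(G)$,
  and $\rho_G\colon\Spc\mathfrak B^G\to\Spec\Lambda_G$ is not injective.
\end{Prop}

\begin{proof}
  Choose a circle $\bbT\le G$, a faithful representation $V$ of~$G$, and a
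  prime $p$ dividing no nonzero weight of $\bbT$ on~$V$. Let $\gm$ be the
  ideal of virtual representations whose dimension is divisible by~$p$, and
  take $s_1=p$. Let $\varepsilon\in\Lambda$ be the idempotent of the
  factor~$\bbZ_p$. By the universal coefficient theorem, $\Gamma_p$ is the
  summand of $E$ cut out by~$\varepsilon$.

  For $j\ge1$, let $g_j\in\bbT$ have order $p^j$ and generate the
  subgroup~$C_j$. Evaluation at $g_j$ defines a homomorphism from
  $\Lambda_{C_j}$ to the domain $\bbZ[e^{2\pi i/p^j}]\otimes\bbZ_p$. Let
  $\gq_j$ be its kernel. By Corollary~\ref{Cor:cyclic},
  \[
    \cat P_j:=\{A\in\mathfrak B^G\mid\gq_j\notin\sigma_{C_j}(\Res^G_{C_j}A)\}
  \]
  is a prime ideal. Every $s\in\gm$ is nilpotent in $\Rep(C_j)/p$. So, after
  restriction to~$C_j$, the prime $p$ is invertible on $\unit[s^{-1}]$, and
  $\Gamma_p\otimes\Gamma_s\cong\Gamma_p$. Thus $\Gamma_\gm$ restricts
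  to~$\Gamma_p$, whose support $V(1-\varepsilon)$ contains~$\gq_j$. Hence
  $\Gamma_\gm\notin\cat P_j$.

  For $i\ge1$, put $r_i(g):=\det\Phi_{p^i}(V(g))$. This is an integral
  symmetric polynomial in the eigenvalues of $V(g)$, so $r_i\in\Rep(G)$. The
  eigenvalues of $V(g_j)$ have order $1$ or~$p^j$, and the order $p^j$
  occurs. Therefore $r_i(g_j)=0$ if and only if $i=j$. For $i>j$, the
  restriction of $r_i$ to $C_j$ is the constant $p^{\dim V}$. Given a set
  $S$ of positive integers, let
  \[
    Y_S:=\bigoplus_{i\in S}\unit/r_i .
  \]
  Its restriction to $C_j$ has finitely many isomorphism types of summands.
  By Remark~\ref{Rem:ideals}\,(1), the support of this restriction is
  $\bigcup_{i\in S}V(r_i|_{C_j})$. So $Y_S\notin\cat P_j$ if and only if
  $j\in S$.

  For an ultrafilter $\omega$ on the positive integers, the class
  \[
    \cat P_\omega:=\bigl\{A\bigm|\{j\mid A\in\cat P_j\}\in\omega\bigr\}
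  \]
  is a prime ideal not containing~$\Gamma_\gm$. We have
  $Y_S\notin\cat P_\omega$ if and only if $S\in\omega$. So the
  $2^{2^{\aleph_0}}$ ultrafilters give distinct points of
  $\supp(\Gamma_\gm)$.

  Since $\Gamma_\gm\in\ideal{E/(1-\varepsilon)}$, the map $\rho_G$ sends
  $\supp(\Gamma_\gm)$ into $V(1-\varepsilon)=\Spec(\Rep(G)\otimes\bbZ_p)$.
  Both $\Rep(G)\otimes\bbZ_p$ and the $\gm$-adic completion of $\Rep(G)$ are
  Noetherian rings with at most $2^{\aleph_0}$ elements. So they have at
  most $2^{\aleph_0}$ prime ideals.
\end{proof}

We return to discrete groups. If $G$ has the Haagerup property, then an
object of $\KK^G$ is zero as soon as its restrictions to all finite
subgroups are zero. This is the theorem of Higson and Kasparov \cite{HK01},
in the form given in \cite[\S8]{MN06}.

\begin{Rem}
  \label{Rem:cover}
  Let $G$ be admissible and have the Haagerup property. Then $P\cong\unit$.
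  So $\Cellp(G)$ contains $\Cont_0(G/H)\cong\Cont_0(G/H)\otimes P$ for every
  subgroup~$H$, and Theorem~\ref{Thm:infinite} computes the spectrum of the
  category of all $G$-cell algebras of~\cite{Del14}.

  Such a group also satisfies the covering condition of \cite{Del10}
  recalled in the introduction. Indeed, by Lemma~\ref{Lem:unit} a prime
  $\cat P$ of $\KK^G$ omits $\Cont_0(G/C)$ for some finite cyclic~$C$. If
  $\Res^G_CA\in\ideal{\Res^G_CB}$ with $B\in\cat P$, then
  $A\otimes\Cont_0(G/C)\in\cat P$, and so $A\in\cat P$. Thus the ideal of
  $\KK^C$ generated by $\Res^G_C\cat P$ avoids the multiplicative class
  $\{\Res^G_CA\mid A\notin\cat P\}$. By \cite[Lem.\,2.2]{Bal05} it is
  contained in a prime avoiding that class, and the preimage of this prime
  is~$\cat P$.
\end{Rem}

\begin{Rem}
  Neither condition in the definition of admissibility can be dropped from
  Theorem~\ref{Thm:infinite}. Consider the abelian groups $\bbQ/\bbZ$ and
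  $\bigoplus_\bbN\bbZ$. The first acts on a tree with finite stabilizers,
  and the second is torsion-free, so each satisfies one of the two
  conditions. For both, the construction in Lemma~\ref{Lem:unit}, followed
  by a homotopy colimit, and the Higson--Kasparov theorem show that
  $\unit\in\Cellp(G)$. We claim that the algebras $\Cont_0(G/H)$ with $H$
  finite generate a proper thick tensor ideal of $\KK^G$, and hence of
  $\Cellp(G)$.

  Let $G=\bbQ/\bbZ$ and suppose that finitely many $\Cont_0(G/H_i)$ generate
  the unit ideal. Let $n$ be a common multiple of the $|H_i|$, and restrict
  to the subgroup $C$ of order~$2n$. The element $x^n-1\in\Rep(C)$ restricts
  to zero on each~$H_i$, so it kills each $\Res^G_C\Cont_0(G/H_i)$. It would
  then be nilpotent in $\Rep(C)$, which it is not.

  Let $G=\bigoplus_\bbN\bbZ$. An odd element of $\KK^G_*(\unit,\unit)$
  restricts to zero on the trivial group, so it acts by zero on every
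  $A\otimes\Cont_0(G)$. If $\unit\in\ideal{\Cont_0(G)}$, there is therefore a
  $k$ such that all products of $k$ odd elements vanish. But $\bbZ^k$ is a
  retract of~$G$, and $\KK^{\bbZ^k}_*(\unit,\unit)\cong\Kth^*(\bbT^k)$ is an
  exterior algebra on $k$ odd generators. This proves the claim.

  In both cases some prime contains all the $\Cont_0(G/H)$ with $H$ finite.
  It is not pulled back from any finite subgroup~$H$, because $\unit$ is a
  summand of $\Res^G_H\Cont_0(G/H)$. So both groups violate the covering
  condition of \cite{Del10}, although they satisfy the Baum--Connes
  conjecture with coefficients.

  For $G=\bigoplus_\bbN\bbZ$ we have $\Rfin(G)=\bbZ$, and the conclusion of
  Theorem~\ref{Thm:infinite} would make every prime come from the trivial
  subgroup. So that conclusion fails. For $G=\bbQ/\bbZ$, it would identify
  the support of $\Cont_0(G)$ with a basic set $V(I)$ in
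  $\Spec(\Rfin(G)\otimes\Lambda)$, compatibly with restriction. Elements of
  $\Rfin(G)$ are integer-valued measures on the dual group~$\Zhat$. Clearing
  denominators in the rational components of generators of~$I$, we would
  get $f_1,\dots,f_k\in\Rfin(G)$ whose only common zero on $G$ is the
  identity element. The same would hold for the support of any
  $A\in\Cellp(G)$: the set of $g\in G$ at which the rational part of $A$ is
  supported would be the common zero set of finitely many elements of
  $\Rfin(G)$. Now take $A=\bigoplus_q\Cont_0(G/C_q)$, where $C_q$ has prime
  order~$q$. Its set consists of the identity and the elements of prime
  order, by the Mackey formula and Remark~\ref{Rem:ideals}\,(1). Whether or
  not this particular set is such a zero set, the gluing of
  Lemma~\ref{Lem:glue} is not available here, and for $\bbQ/\bbZ$ we assert
  only that $\Spc\Cellp(G)$ is not covered by the spectra of the finite
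  subgroups, as it is for admissible groups.
\end{Rem}

\end{document}
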